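\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\DPois}{\mathcal{DP}ois}
\newcommand{\DLie}{\mathcal{DL}ie}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\antish}{{\mbox{\footnotesize{!`}}}}
\newcommand{\DB}[2]{\{\!\!\{#1,#2\}\!\!\}}

\title{Koszulness of the double Poisson properad, one strand at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Leray's theorem that the properad $\DPois$ of double
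Poisson algebras is Koszul. We treat the product as a double bracket at which one
strand stops. A single formula then defines a quadratic model of $\DPois$, and one
explicit matching computes its homology by removing the strands one after the
other. The proof works in all genera and over any field.
\end{abstract}

\maketitle

\section*{Introduction}

This paper gives an elementary proof of the following result of Leray
\cite{Ler20}.

\begin{thm*}[see Theorem~\ref{thm:main}]
Over any field, the properad $\DPois$ is Koszul. So is the properad $\DLie$ of
double Lie algebras.
\end{thm*}

Double Poisson algebras were introduced by Van den Bergh \cite{VdB08} as the
noncommutative counterpart of Poisson varieties. The theorem says that Vallette's
Koszul duality \cite{Val07} produces their correct version up to homotopy, which
Leray and Vallette have compared with pre-Calabi--Yau algebras \cite{LV22}.

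The original proof, in the arXiv version of \cite{Ler20}, has several stages. It
develops Koszul duality for protoperads and their shuffle variant. It then uses
the levelization theorem to reduce the case of $\DLie$ to the Koszulness of a
family of quadratic algebras, which is established by checking several dozen
confluence diagrams. Finally, it passes from $\DLie$ to $\DPois$ by the theorem on
distributive laws for properads. We know of no other proof. The papers
\cite{LV22,Mer26} take Leray's results as an input, and the dioperadic methods of
\cite{Tak25,Kho26} concern graphs of genus zero.

We use none of these stages. Our proof rests on two observations. The first is
that the double Jacobi, Leibniz and associativity relations are the same relation
\[
[ab][bc]+[bc][ca]+[ca][ab]=0,\qquad [ab]=-[ba],
\]
on three strands $a,b,c$, of which respectively none, one or two stop before
reaching an output. This leads to a quasi-free properad $\calM$ with
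$H_0(\calM)=\DPois$, built from explicit complexes $K(X,D)$. Here $X$ is the set
of strands and $D$ is the subset of those which stop. The second observation is
that a strand which does not stop can be removed.

\begin{thm*}[see Theorem~\ref{thm:strand}]
For $n\in X\setminus D$, let $T$ be the free associative algebra on the symbols
$[an]$, $a\in X\setminus\{n\}$, placed in degree $0$. There is a
quasi-isomorphism
\[
T\otimes K(X\setminus\{n\},D)\longrightarrow K(X,D).
\]
\end{thm*}

By induction, $\calM$ has no homology in positive degrees, and Koszulness follows.
We need to know neither a basis of $\DPois$ nor its Koszul dual in advance.

Several ingredients come from earlier work. The language of bricks and walls is
Leray's \cite{Ler19,Ler20}, as is the idea of making all walls on a fixed set of
strands into an algebra and extracting the connected ones as a direct summand.
Walls are heaps of pieces in the sense of Viennot \cite{Vie86}. The model $\calM$
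is not new: up to conventions, it is the one made explicit in \cite{Ler20} for
$\DLie$ and in \cite{LV22} for $\DPois$. Our sign rule is the usual one for graph
complexes, as in \cite{Mer26}. The first observation is akin to the correspondence
between associative products and linear double brackets \cite{PV08}. The algebra
$H_0K(\{1,\dots,n\},\varnothing)$ is Kirillov's algebra $\mathcal{G}_n$. He stated
a monomial basis for it \cite[Sect.~4]{Kir97}, modelled on the strand-by-strand
decomposition of the Drinfeld--Kohno algebra, and Theorem~\ref{thm:strand} is a
chain-level form of that decomposition. Cancelling basis elements in pairs is the
method of algebraic Morse theory \cite{Sko06}. What we contribute is the
description of $\calM$ by the complexes $K(X,D)$, and the matching which computes
their homology.

\subsection*{Organization of the paper}
Section~\ref{sec:recall} fixes the definitions. Section~\ref{sec:walls} constructs
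the complexes $K(X,D)$ and Section~\ref{sec:strand} computes their homology. In
Section~\ref{sec:main} we assemble them into a quadratic model of $\DPois$. That
such a model forces Koszulness is part of the general theory in characteristic
zero. Appendix~\ref{app} proves this implication for our model over any field, so
that no outside result on Koszul duality is needed.

\section*{Notations}
We work over an arbitrary field $k$, with homological degrees, and $\Sigma$ is the
suspension. Graphs are connected, directed from top to bottom and without directed
cycles. Their legs are labelled, and each vertex has at least one input and one
output. For an $\mathfrak{S}$-bimodule $E$, we write $E(Y,X)$ for the component
with set of inputs $X$ and set of outputs $Y$, both finite and non-empty. The free
properad $\scrF(E)$ is spanned by graphs with vertices decorated by $E$.

\section{Recollections on double Poisson algebras}\label{sec:recall}

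\begin{defi}[The properad $\DPois$]
The properad $\DPois$ has two generators of degree $0$ and weight $1$. The first
is a product $ab$, without symmetry. The second is a double bracket
$\DB{a}{b}=\DB{a}{b}'\otimes\DB{a}{b}''$, which changes sign when its two inputs
and its two outputs are exchanged simultaneously. The relations are
\begin{gather}
(ab)c-a(bc), \label{eq:A}\\
\DB{a}{bc}-b\DB{a}{c}'\otimes\DB{a}{c}''-\DB{a}{b}'\otimes\DB{a}{b}''c,
\label{eq:L}\\
\beta_{ab}\circ\beta_{bc}+\beta_{bc}\circ\beta_{ca}+\beta_{ca}\circ\beta_{ab},
\label{eq:J}
\end{gather}
where $\beta_{xy}$ is the double bracket acting on the tensor factors in positions
$x$ and $y$, in this order. The properad $\DLie$ is generated by the double
bracket alone, with the relation~\eqref{eq:J}.
\end{defi}

Let $\calP$ be a connected weight-graded properad, with augmentation ideal
$\overline{\calP}$. Its bar construction $\BB\calP$ is spanned by graphs decorated
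by $\Sigma\overline{\calP}$. The differential is the internal one plus the signed
sum of all compositions of two adjacent vertices which create no directed cycle.
If $\calP$ is concentrated in degree $0$, the weight $\rho$ part of $\BB\calP$
lies in degrees at most $\rho$, and its cycles of degree $\rho$ form the weight
$\rho$ part of the Koszul dual $\calP^\antish$.

\begin{defi}[Koszul properad \cite{Val07}]
Such a properad $\calP$ is \emph{Koszul} if $\calP^\antish\hookrightarrow\BB\calP$
is a quasi-isomorphism, that is, if the homology of $\BB\calP$ in each weight
$\rho$ is concentrated in degree $\rho$.
\end{defi}

We will use one remark from linear algebra.

\begin{lem}\label{lem:match}
Let $Q$ be a chain complex, with $Q=Q'\oplus Q''$ as a graded vector space. If the
component $Q'\to Q''$ of the differential is bijective, then $Q$ is acyclic.
\end{lem}

\begin{proof}
The hypothesis gives $Q=Q'\oplus dQ'$, with $d$ injective on $Q'$. So every cycle
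lies in $dQ'$.
\end{proof}

\section{The complex of walls}\label{sec:walls}

Let $X$ be a finite set, whose elements we call \emph{strands}.

\begin{defi}[Bricks and walls]
A \emph{brick} is a symbol $[s_1\cdots s_r]$, where $s_1,\dots,s_r$ are
$r\geqslant2$ distinct strands, subject to the rule
\[
[s_2\cdots s_rs_1]=(-1)^{r-1}[s_1\cdots s_r].
\]
It has degree $r-2$ and weight $r-1$. We denote by $K(X)$ the unital graded
algebra generated by the bricks, with the relations that two bricks without a
common strand commute in the graded sense. A \emph{wall} is a monomial of $K(X)$,
considered up to sign.
\end{defi}

We draw the strands vertically and stack the bricks of a word on them, the
leftmost brick at the top. A wall is determined by its bricks and by the order in
which each strand meets them. The bricks cut the strands into \emph{edges}. One
brick is \emph{above} another if a descending path of edges leads from the first
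to the second.

The walls form a basis of $K(X)$. Indeed, two copies of a brick never pass each
other, so a sequence of commutations which returns to the same word produces no
sign. There are finitely many walls of each weight.

We define a derivation $d$ of $K(X)$, of degree $-1$ and preserving the weight, by
\begin{equation}\label{eq:d}
d[s_1\cdots s_r]=\sum_{j=0}^{r-1}\sum_{i=2}^{r-1}(-1)^{j(r-1)+i}\,
[s_{j+1}\cdots s_{j+i}]\,[s_{j+i}\cdots s_{j+r}],
\end{equation}
with indices modulo $r$. The formula is compatible with rotation and with the
commutation relations. For instance,
\begin{equation}\label{eq:d3}
d[ab]=0,\qquad d[abc]=[ab][bc]+[bc][ca]+[ca][ab].
\end{equation}
If we read bricks as cyclic permutations, the terms of $d\sigma$ are the
factorisations $\sigma=U\circ L$ into two cycles with exactly one common strand.
Each occurs once, and we call it a \emph{splitting} of $\sigma$.

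\begin{lem}
We have $d^2=0$.
\end{lem}

\begin{proof}
Attach an odd symbol to every edge which enters a brick. A word in the bricks
lists these symbols in some order, and the rotation and commutation rules say that
a change of order multiplies the word by its signature. In these terms, $d$ splits
one brick in all possible ways and puts the symbol of the new edge in front.

Since $d^2$ is a derivation, it suffices to consider one brick $\sigma$. A term of
$d^2\sigma$ is a tree of three bricks joined by two edges $e$ and $f$. Either edge
can be contracted first, by replacing its two ends with their product as
permutations. In both orders, the final result is the product of the three cycles,
namely $\sigma$. So the tree occurs exactly twice, with $ef$ and with $fe$ in
front, and the two terms cancel.
\end{proof}

\begin{defi}[The complex $K(X,D)$]
Let $D\subseteq X$. A \emph{sink} of a wall is a brick which has all its strands
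in $D$ and has no brick below it. The walls with a sink span the left ideal
generated by the bricks on $D$, which is stable under $d$. We denote the quotient
complex by $K(X,D)$. It has a basis of walls without sinks.
\end{defi}

A wall is \emph{connected} if the union of its strands and bricks is connected.
Splitting a brick does not change the connected components, so the connected walls
span a direct summand $K^{\mathrm{conn}}(X,D)$ of the complex $K(X,D)$.

\section{Removing a strand}\label{sec:strand}

Fix $n\in X\setminus D$. We call the bricks $[an]$ \emph{pins}, and we denote by
$T$ the free associative algebra which they generate. It lies in degree $0$ and
has zero differential.

\begin{thm}\label{thm:strand}
The product of walls gives a quasi-isomorphism
\[
T\otimes K(X\setminus\{n\},D)\longrightarrow K(X,D).
\]
\end{thm}

\begin{proof}
Write each wall as $W=uW'$, where $u$ is a product of pins and is as long as
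possible. This factorisation is unique, because $u$ consists of the first few
bricks on the strand $n$. No pin is a sink, so $W$ and $W'$ have the same sinks.
Hence our map is an injective chain map, and its cokernel $Q$ has a basis of the
walls without sinks for which $W'$ meets $n$. We show that $Q$ is acyclic.

For such a wall, let the \emph{pivot} $P$ be the first brick of $W'$ on the strand
$n$, and write
\[
W=u\,A\,P\,C,
\]
where $A$ consists of the bricks of $W'$ above $P$. No brick of $A$ meets $n$. Let
$\ell(W)$ and $h(W)$ be the numbers of bricks of $u$ and of $A$. We call $W$
\emph{long} if $P$ has at least three strands, and \emph{short} if $P$ is a pin.

\smallskip
\emph{The matching.} For a long wall $W$, with pivot $P=[s_1\cdots s_in]$, set
\[
m(W)=u\,A\,[s_1\cdots s_i]\,[s_in]\,C.
\]
This is a short wall with pivot $[s_in]$, and
\[
\ell(m(W))=\ell(W),\qquad h(m(W))=h(W)+1.
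\]
Conversely, take a short wall, with pivot $[an]$. Then $A$ is not empty, by the
maximality of $u$. Every path from $A$ to the pivot arrives along the strand $a$,
so $A$ has a unique lowest brick, which we write $[s_1\cdots s_i]$ with $s_i=a$.
Merging it with the pivot into $[s_1\cdots s_in]$ inverts $m$. Neither operation
creates a sink, since each brick involved contains $n\notin D$ or has a brick
below it. So $m$ is a bijection from the long walls to the short walls of $Q$.

\smallskip
\emph{Triangularity.} Order the short walls lexicographically by $(-\ell,h)$. We
claim that, for a long wall $W$,
\begin{equation}\label{eq:tri}
dW=\pm\, m(W)+(\text{strictly smaller short walls})+(\text{long walls})
\quad\text{in } Q.
\end{equation}
The pins of $u$ cannot be split. Splitting a brick of $A$ or of $C$ leaves $P$ as
the pivot and gives a long wall. Now split $P$ into $UL$. After $u$, the first
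brick on the strand $n$ is $U$ if $U$ contains $n$, and is $L$ otherwise. If this
brick is not a pin, the wall is long. Two cases remain.
\begin{itemize}
\item[--] The brick $U$ does not contain $n$, and $L$ is a pin. There is exactly
one such splitting, and it gives $m(W)$.
\item[--] The brick $U$ is a pin. If no brick of $A$ is above $U$, then $\ell$
increases. Otherwise $\ell$ is unchanged, $U$ is the new pivot, and the new value
of $h$ is at most $h(W)<h(m(W))$.
\end{itemize}
This proves \eqref{eq:tri}. In each weight, the component of $d$ from long walls
to short walls is therefore a finite triangular matrix with diagonal entries
$\pm1$. By Lemma~\ref{lem:match}, the complex $Q$ is acyclic.
\end{proof}

\begin{cor}\label{cor:acyclic}
For all $D\subseteq X$, the homology of $K(X,D)$, and hence that of
$K^{\mathrm{conn}}(X,D)$, is concentrated in degree $0$.
\end{cor}

\begin{proof}
Every non-empty wall on $D$ has a sink, so $K(D,D)=k$. We conclude by
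Theorem~\ref{thm:strand} and induction on $|X\setminus D|$.
\end{proof}

\begin{rem}
The induction also gives a basis. For $X=\{1,\dots,n\}$ and $D=\{1,\dots,p\}$, the
space $H_0K(X,D)$ has as a basis the products $u_nu_{n-1}\cdots u_{p+1}$, where
$u_j$ is any word in the bricks $[aj]$ with $a<j$. For $p=0$, this is Kirillov's
basis read backwards.
\end{rem}

\section{\texorpdfstring{$\DPois$}{DPois} is Koszul}\label{sec:main}

\subsection{The model}
Let $E$ be the $\mathfrak{S}$-bimodule
\[
E(Y,X)=\bigoplus_{\iota\colon Y\hookrightarrow X}
\mathrm{span}\{\text{bricks which use all the strands of }X\}.
\]
In the summand indexed by $\iota$, we say that the output $y$ \emph{continues} the
input $\iota(y)$, and that the inputs outside $\iota(Y)$ \emph{stop}. We set
$\calM=\scrF(E)$.

\begin{lem}\label{lem:model}
There is a natural isomorphism of graded vector spaces
\begin{equation}\label{eq:model}
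\calM(Y,X)\cong\bigoplus_{\iota\colon Y\hookrightarrow X}
K^{\mathrm{conn}}\big(X,\,X\setminus\iota(Y)\big),
\end{equation}
under which $d$ is a derivation of the properad $\calM$.
\end{lem}

\begin{proof}
Take a graph with inputs $X$ and outputs $Y$, and choose at each vertex an
injection from its outputs to its inputs. These choices join the edges into
disjoint descending paths, one starting from each input leg. In particular, an
automorphism of the graph which fixes the legs and preserves the choices is the
identity. So $\calM(Y,X)$ has a basis, up to sign, of graphs with an injection and
a brick at each vertex.

Take the paths as strands. Those which reach the output legs define $\iota$, and
we set $D=X\setminus\iota(Y)$. Prolonging the strands of $D$ to the bottom gives a
connected wall. Conversely, we recover the graph from the wall by stopping each
strand of $D$ at its last brick. Every vertex keeps an output exactly when the
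wall has no sink. The identity of $\calM$ corresponds to the empty wall on one
strand. If we list the vertices from top to bottom, the Koszul sign rule for
graphs becomes the commutation rule for bricks. This proves \eqref{eq:model}.

In terms of graphs, $d$ replaces one vertex at a time by the sum \eqref{eq:d},
omitting the terms in which the lower brick has no output. This rule depends only
on the decoration of that vertex, so $d$ is a derivation.
\end{proof}

\begin{lem}\label{lem:H0}
We have $H_0(\calM)\cong\DPois$ as weight-graded properads.
\end{lem}

\begin{proof}
The properad $H_0(\calM)$ is the quotient of $\scrF(E_0)$ by the ideal generated
by $dE_1$, where $E_0$ and $E_1$ are spanned by the bricks on two and on three
strands. We identify the brick $[ab]$ in which $a$ stops with the product $ab$. We
identify the brick $[ab]$ whose first and second outputs continue $a$ and $b$ with
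$\DB{a}{b}$. The rule $[ba]=-[ab]$ is then the skew-symmetry of the bracket, and
$E_0$ is the $\mathfrak{S}$-bimodule of generators of $\DPois$.

Up to relabelling, $E_1$ is spanned by $[abc]$ with $D=\{a,b\}$, $\{b\}$ or
$\varnothing$. By \eqref{eq:d3}, we have $d[abc]=[ab][bc]-[bc][ac]+[ac][ba]$. Term
by term, this reads
\[
\begin{array}{ll}
D=\{a,b\}: & (ab)c-a(bc)+0,\\[2pt]
D=\{b\}: & \DB{a}{b}'\otimes\DB{a}{b}''c-\DB{a}{bc}
           +b\DB{a}{c}'\otimes\DB{a}{c}'',\\[2pt]
D=\varnothing: & \beta_{bc}\circ\beta_{ab}+\beta_{ca}\circ\beta_{bc}
           +\beta_{ab}\circ\beta_{ca}.
\end{array}
\]
In the first line, the last term vanishes because $[ba]$ is a sink. The three
lines are \eqref{eq:A}, the opposite of \eqref{eq:L}, and \eqref{eq:J} with $a$
and $c$ exchanged.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
The projection $\calM\to\DPois$ is a quasi-isomorphism, and the properads $\DPois$
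and $\DLie$ are Koszul.
\end{thm}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:model},
Corollary~\ref{cor:acyclic} and Lemma~\ref{lem:H0}. Thus $\DPois$ has a quasi-free
model with quadratic differential, whose generators of weight $\rho$ lie in degree
$\rho-1$. The homology of a bar construction in positive weight is the suspension
of the generators of such a model (Proposition~\ref{prop:bar}). So the homology of
$\BB\DPois$ in weight $\rho$ lies in degree $\rho$, and $\DPois$ is Koszul.

A graph in products and brackets has as many outputs as inputs exactly when it
contains no product. Hence $\BB\DLie$ is the part of $\BB\DPois$ with as many
outputs as inputs, and $\DLie$ is Koszul too.
\end{proof}

\appendix

\section{From the model to the bar construction}\label{app}

The following statement is an instance of a general fact about quadratic models in
characteristic zero, see \cite{Val07,MV09}. We give the argument to cover all
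fields. It uses only the first assertion of Theorem~\ref{thm:main}. Every
filtration below is finite in each weight.

\begin{prop}\label{prop:bar}
In positive weight, the homology of $\BB\DPois$ is isomorphic to $\Sigma E$.
\end{prop}

\begin{proof}
\textbf{Step 1:} the map $\BB\calM\to\BB\DPois$ is a quasi-isomorphism. Filter
both sides by the number of vertices. The graded pieces are sums, over graphs $G$,
of the $\mathrm{Aut}(G)$-coinvariants of the tensor products of the decorations.
Both $\calM(Y,X)$ and its homology $\DPois(Y,X)$ split according to the injections
$Y\hookrightarrow X$. So each tensor product splits according to the choices of an
injection at every vertex. The group $\mathrm{Aut}(G)$ permutes these choices
freely, as we saw in the proof of Lemma~\ref{lem:model}. The coinvariants are
therefore direct sums of tensor products, and the K\"unneth formula applies.

\smallskip
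\textbf{Step 2:} the homology of $\BB\calM$. Call a partition $\pi$ of the
vertices of a graph $\Gamma$ \emph{admissible} if its blocks are connected and the
graph $\Gamma/\pi$, obtained by contracting them, has no directed cycle. In
positive weight, $\BB\calM$ has a basis of pairs $(\Gamma,\pi)$, where $\Gamma$ is
a basis graph of $\calM$ and $\pi$ is admissible. Filter by the number of vertices
of $\Gamma$. The associated graded complex is a sum of complexes $\Pi(\Gamma)$,
spanned by the admissible partitions of $\Gamma$, whose differential merges two
blocks with coefficient $\pm1$. The graphs with one vertex contribute $\Sigma E$,
which lies in a single degree in each weight. It remains to show that
$\Pi(\Gamma)$ is acyclic when $\Gamma$ has at least two vertices.

Choose a vertex $v$ of $\Gamma$ with no vertex above it. For an admissible $\pi$,
let $\pi^\circ$ be the admissible partition obtained by breaking the block $V$ of
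$v$ into $\{v\}$ and the connected components of $V\setminus\{v\}$. Merging two
blocks of $\pi$ preserves or coarsens $\pi^\circ$. If we filter by the number of
blocks of $\pi^\circ$, the associated graded complex thus splits according to
$\tau=\pi^\circ$.

Fix $\tau$. Let $N$ be the set of vertices of $\Gamma/\tau$ which are reached from
$v$ by an edge and by no longer directed path. It is not empty, since it contains
any topmost vertex among those below $v$. The partitions $\pi$ with
$\pi^\circ=\tau$ are exactly those obtained by merging $\{v\}$ with a subset of
$N$. Indeed, each component of $V\setminus\{v\}$ receives an edge from $v$, and a
longer path to it would give a directed cycle in $\Gamma/\pi$. Conversely, the
elements of $N$ are pairwise non-adjacent, and a directed cycle created by the
merging would give a longer path from $v$ to one of them.

So the summand indexed by $\tau$ is spanned by the subsets of $N$, and its
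differential adds one element with coefficient $\pm1$. It is acyclic by
Lemma~\ref{lem:match}, with $Q'$ and $Q''$ spanned by the subsets which omit,
respectively contain, a fixed element of $N$.
\end{proof}

\end{document}
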